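\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[top=1in, bottom=1.25in, left=1.10in, right=1.10in]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\Id}{\mathbb{I}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\dx}{\,\mathrm{d}\mathbf{x}}
\newcommand{\dy}{\,\mathrm{d}\mathbf{y}}
\newcommand{\dz}{\,\mathrm{d}z}
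\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator*{\essinf}{ess\,inf}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title[Capillary thinning of Oldroyd-B jets]
{A sharp Entov--Hinch bound for the capillary thinning of three-dimensional Oldroyd-B jets}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that the Entov--Hinch rate $e^{-t/3\lambda}$ limits the relaxation of a periodic jet of an Oldroyd-B fluid with relaxation time $\lambda$ (described by the three-dimensional free boundary problem with surface tension, with or without inertia). For every classical solution whose period exceeds $9/2$ times its mean radius, the energy in excess of that of a spherical drop is bounded from below by a multiple of this exponential. The prefactor is the one predicted by similarity theory. A corresponding bound holds for solutions converging to a finite string of beads, and if their energy relaxes at the limiting rate, then so does the radius of the threads. For a neo-Hookean cylinder with small shear modulus we obtain matching upper and lower bounds and determine the thread radius.

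The proof combines a monotonicity formula for the least cross-section of the jet, measured with the conformation tensor, with a sharp isoperimetric inequality. No symmetry, slenderness or self-similarity is assumed.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
Surface tension breaks a column of a Newtonian liquid into drops. A small amount of dissolved polymer changes this picture. Almost spherical beads still form, but they remain joined by long threads whose radius decays exponentially in time. For an Oldroyd-B fluid the accepted prediction for this radius is
\begin{equation}\label{eq:EH}
h(t)\approx\Big(\frac{Gr_0^4}{2\gamma}\Big)^{1/3}e^{-t/3\lambda},
\end{equation}
where $r_0$ is the initial radius, $G$ the elastic modulus, $\gamma$ the surface tension and $\lambda$ the relaxation time. Here and below $t/3\lambda$ stands for $t/(3\lambda)$. The law \eqref{eq:EH} is associated with the work of Entov and Hinch \cite{EH}. It is the basis of capillary breakup rheometry, in which $\lambda$ is inferred from a measurement of $h$.

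All derivations of \eqref{eq:EH} known to us either postulate the form of the solution or replace the equations by a one-dimensional model, see Section \ref{sec:biblio}. They leave open whether the actual equations allow a jet to relax faster, for instance through shapes without axial symmetry or through non-uniform stresses. We show that, in terms of the energy, this is impossible, and that the exponent and the prefactor in \eqref{eq:EH} both come from one sharp inequality.

\subsection{The model}
We consider a jet with period $L$ in the axial direction. We set $\omega:=\R/L\mathbb Z$ and write $\bx=(\bx',z)$ for the points of $\R^2\times\omega$. The unknowns are the fluid domain $\Omega_t\subset\R^2\times\omega$, the velocity $\bu$, the pressure $p$ and the symmetric positive definite conformation tensor $\bC$. They satisfy
\begin{align}
\varrho\big(\partial_t\bu+(\bu\cdot\nabla)\bu\big)&=\Div\mathbb T,\qquad \Div\bu=0,\label{eq:mom}\\
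\partial_t\bC+(\bu\cdot\nabla)\bC&=(\nabla\bu)\bC+\bC(\nabla\bu)^\top-\tfrac1\lambda(\bC-\Id)\label{eq:conf}
\end{align}
in $\Omega_t$, where $(\nabla\bu)_{ij}=\partial_ju_i$ and
\[
\mathbb T:=-p\Id+2\nu\mathbb D\bu+G(\bC-\Id),\qquad \mathbb D\bu:=\tfrac12(\nabla\bu+\nabla\bu^\top).
\]
The parameters $G,\lambda,\gamma$ are positive. The density $\varrho$ and the solvent viscosity $\nu$ are non-negative, so that creeping flows and the upper convected Maxwell fluid are included. The free surface moves with the fluid and
\begin{equation}\label{eq:bc}
\mathbb T\bn=-\gamma\kappa\bn\qquad\text{on }\partial\Omega_t.
\end{equation}
Here $\bn$ is the outer unit normal and $\kappa$ is the sum of the principal curvatures, positive for a ball. At $t=0$ we prescribe $\Omega_0$, $\bC_0$ and, if $\varrho>0$, the velocity. The volume of one period is conserved, and we define the drop radius $R$ and the mean radius $r_0$ by
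\begin{equation}\label{eq:R}
|\Omega_t|=\tfrac43\pi R^3=\pi r_0^2L.
\end{equation}
The condition $L>3R$, which appears below, is equivalent to $L>\frac92r_0$. It covers the whole range $L>2\pi r_0$ of the Rayleigh--Plateau instability.

\subsection{Bibliographical overview}\label{sec:biblio}
The literature on \eqref{eq:EH} is mostly asymptotic and numerical. The exponent goes back to \cite{BER,EH}, where the thread is taken to be a uniform cylinder. The prefactor depends on the tension in the thread, and hence on its junction with the beads. The one in \eqref{eq:EH} differs from that of \cite{EH} by the factor $2^{1/3}$. It was obtained from a slender-jet model by Clasen et al.\ \cite{CEFLM}; see \cite{Gai} for its earlier history and for its failure when the polymers relax before the thread forms. Zhou and Doi \cite{ZD} recovered it by treating bead and thread as two coexisting uniform phases. Eggers, Herrada and Snoeijer \cite{EHS} derived it from the axisymmetric equations, assuming a similarity solution at the junction and negligible solvent stresses. They also confirmed that the axial stress in the thread is then $2\gamma/h$. For simulations we refer to \cite{Bhat,Tur}.

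Rigorous results are of a different nature. For a one-dimensional model without inertia, Renardy \cite{Ren94,Ren95} showed that Oldroyd-B jets do not break up in finite time. For the multi-dimensional free boundary problem, local well-posedness and splash singularities have been studied, in other geometries, in \cite{LeM,DMS}. We know of no published theorem in which the rate \eqref{eq:EH} is obtained from \eqref{eq:mom}--\eqref{eq:bc}.

Without relaxation one arrives at the beading of a soft solid cylinder, observed in \cite{Mora} and analysed by one-dimensional reductions and numerically in \cite{XB,LA,Pan}. The thread radius $(Gr_0^4/2\gamma)^{1/3}$ for small $G$ is derived formally in \cite{ZD,EHS}. The existence of minimisers for a second-gradient model is treated in \cite{SHK}.

\subsection{Main result and novelties}
Our main results are Theorems \ref{thm:main} and \ref{thm:beads}. The mechanism is visible for a uniform thread of radius $h$. Its energy per unit length is approximately
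\begin{equation}\label{eq:heur}
2\pi\gamma h+\pi\gamma\frac{r_*^3}{h^2}\ \geq\ 3\pi\gamma r_*,
\end{equation}
where $r_*$ is the right-hand side of \eqref{eq:EH}, and equality holds for $h=r_*$. This is the balance behind \cite{ZD,EHS}. Two difficulties arise when nothing is known about the shape of the jet.

First, $r_*$ has to be defined without reference to a thread. We use the least cross-section $\mu$ of the jet, with area weighted by the stretch of the polymers. This is a minimal cut in the sense of Strang \cite{Str}, and we show in Section \ref{sec:solute} that $e^{t/\lambda}\mu^2$ is non-decreasing along every flow.

Second, the energy \eqref{eq:heur} is exponentially small compared with that of the beads, so the area of the beads must be estimated with an error $o(r_*)$. This is done in Section \ref{sec:surface}. For a single bead we use a calibration built from the first integral of Delaunay's surfaces. It also gives a quantitative form of the fact, known from \cite{PR}, that balls are isoperimetric in $\R^2\times\omega$ if $L>3R$. In Section \ref{sec:coupled} we pass from the total energy to the surface and kinetic energy by combining the static inequality with the dissipation. This strategy is due to Kohn and Otto \cite{KO}, who used it to bound coarsening rates.

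As in \cite{KO}, the unconditional dynamic result is one-sided. We do not prove that classical solutions exist globally, that they converge to beads, or that they attain the limiting rate. For the purely elastic model the result is two-sided without further hypotheses, see Theorem \ref{thm:elastic}. The same construction shows that the static inequality is optimal.

\section{Preliminaries and main results}
\noindent We write $f\lesssim g$ if $f\le cg$ with a constant $c$ that does not depend on time or on the index of a sequence, and $f\sim g$ if also $g\lesssim f$. The Lebesgue measure is denoted by $|\cdot|$ and the Hausdorff measures by $\cH^k$. We use the coarea formula and the isoperimetric inequalities in $\R^2$ and $\R^3$, for which we refer to \cite{Mag}.

\begin{definition}[Configuration]
A \emph{configuration} is a pair $(\Omega,\bC)$ such that:
\begin{itemize}
\item[(a)] $\Omega\subset\R^2\times\omega$ is open and bounded, has a $C^2$-boundary and contains a closed $C^1$-curve which winds once around $\omega$;
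\item[(b)] $\bC$ is a continuous field of symmetric positive definite matrices on $\overline\Omega$.
\end{itemize}
\end{definition}
For a configuration we set $S(z):=\{\bx':(\bx',z)\in\Omega\}$. The area, effective radius, circumference and polymeric tension of this cross-section are
\[
A(z):=|S(z)|,\quad h:=\sqrt{A/\pi},\quad U(z):=\cH^1\big(\partial\Omega\cap\{x_3=z\}\big),\quad \tau(z):=G\int_{S(z)}C_{33}\dx'.
\]
For a Borel set $J\subset\omega$ we put $P(J):=\cH^2(\partial\Omega\cap\{z\in J\})$ and $P:=P(\omega)$. The coarea formula and the planar isoperimetric inequality give
\begin{equation}\label{eq:coarea}
P(J)\geq\int_JU\dz,\qquad U\geq2\pi h\quad\text{a.e.}
\end{equation}
The elastic and the potential energy are
\[
\cE:=\frac G2\int_\Omega(\tr\bC-\log\det\bC-3)\dx\geq0,\qquad \cF:=\gamma P+\cE .
\]

\begin{definition}[Entov--Hinch radius]\label{def:mu}
A vector field on $\Omega$ is \emph{admissible} if it has the form $\bxi=L^{-1}\mathbf e_3+\nabla\psi$ with a real-valued $\psi\in C^1(\overline\Omega)$. We define
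\[
\mu(\Omega,\bC):=\inf_{\bxi\text{ admissible}}\int_\Omega\sqrt{\bxi\cdot\bC\bxi}\dx,\qquad
r_*(\Omega,\bC):=\Big(\frac{G\mu(\Omega,\bC)^2}{2\pi^2\gamma}\Big)^{1/3}.
\]
\end{definition}
For a cylinder of radius $r_0$ with $\bC=\Id$ we have $\mu=\pi r_0^2$ by Lemma \ref{lem:mu} below, so that $r_*$ is the prefactor in \eqref{eq:EH}.

\begin{definition}[Classical solution]
Let $0<T\le\infty$. We call $(\Omega_t,\bu,p,\bC)$ a \emph{classical solution} on $[0,T)$ provided that:
\begin{itemize}
\item[(a)] $(\Omega_t,\bC(t))$ is a configuration for every $t$;
\item[(b)] there is a $C^2$-map $\bX$ on $[0,T)\times\overline{\Omega_0}$ such that $\bX(t)$ is a diffeomorphism onto $\overline{\Omega_t}$, $\bX(0)=\mathrm{id}$ and $\partial_t\bX=\bu(t,\bX)$;
\item[(c)] $\bu\in C^2$ and $p,\bC\in C^1$ in $(t,\bx)$ up to the boundary, and \eqref{eq:mom}--\eqref{eq:bc} hold.
\end{itemize}
\end{definition}
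For a solution we write $h(t,z)$, $P(t)$, $r_*(t)$ and so on, and we define the kinetic and the total energy by
\[
K(t):=\frac\varrho2\int_{\Omega_t}|\bu|^2\dx,\qquad E(t):=K(t)+\cF(t).
\]
By Proposition \ref{prop:mono} the function $e^{t/3\lambda}r_*(t)$ is positive and non-decreasing. If $T=\infty$, it therefore has a limit
\begin{equation}\label{eq:rinf}
r_\infty:=\lim_{t\to\infty}e^{t/3\lambda}r_*(t)\in[r_*(0),\infty].
\end{equation}
The first theorem requires no information on the behaviour of the solution.

\begin{theorem}\label{thm:main}
Let $L>3R$. There are constants $c_0\in(0,\frac13)$ and $c_1>0$, depending only on $L/R$ and on an upper bound for $GR/\gamma$, such that every classical solution on $[0,T)$ has the following properties. Set
\[
\ell:=L-2R,\qquad Y:=E-4\pi\gamma R^2,\qquad M:=K+\gamma(P-4\pi R^2).
\]
\begin{itemize}
\item[(a)] For all $t\in[0,T)$ and $0<r\le\min\{r_*(t),c_0R\}$ we have
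\begin{equation}\label{eq:main}
e^{-t/\lambda}Y(0)+\frac1\lambda\int_0^te^{-(t-s)/\lambda}M(s)\dd s\ \geq\ Y(t)\ \geq\ 3\pi\gamma\ell r-c_1\gamma r^2\log\frac Rr .
\end{equation}
In particular, one may take $r=\min\{r_*(0)e^{-t/3\lambda},c_0R\}$.
\item[(b)] If $T=\infty$, then
\begin{equation}\label{eq:limits}
\liminf_{t\to\infty}e^{t/3\lambda}Y(t)\geq3\pi\gamma\ell r_\infty,\qquad
\limsup_{t\to\infty}e^{t/3\lambda}M(t)\geq2\pi\gamma\ell r_\infty .
\end{equation}
\end{itemize}
\end{theorem}

If satellite beads persist, the limit of the energy exceeds $4\pi\gamma R^2$ and \eqref{eq:limits} gives no rate. The second theorem treats this situation and describes the threads.

\begin{definition}[String of beads]\label{def:beads}
A \emph{string of $N$ beads} is given by radii $R_1,\dots,R_N\in(0,L/2)$ and pairwise disjoint arcs $J_i=[z_i-R_i,z_i+R_i]\subset\omega$. We set
\[
A_\infty(z):=\pi\sum_i\big(R_i^2-|z-z_i|^2\big)_+,\qquad P_\infty:=4\pi\sum_iR_i^2,\qquad \ell:=L-2\sum_iR_i,
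\]
and $\cG_\delta:=\{z\in\omega:\operatorname{dist}(z,\bigcup_iJ_i)>\delta\}$. Thus $\cG_0$ is the union of the gaps and has length $\ell$. A classical solution on $[0,\infty)$ \emph{converges to the string} if $A(t,\cdot)\to A_\infty$ in $L^1(\omega)$ and $E(t)\to\gamma P_\infty$ as $t\to\infty$.
\end{definition}

\begin{theorem}\label{thm:beads}
Let a classical solution converge to a string of $N$ beads. If $N\geq2$, suppose in addition that
\begin{equation}\label{eq:vel}
\|\bu(t)\|_{L^2(\Omega_t)}=o(e^{-t/12\lambda}).
\end{equation}
Set $Y:=E-\gamma P_\infty$, $M:=K+\gamma(P-P_\infty)$ and $\Lambda:=\limsup_{t\to\infty}e^{t/3\lambda}Y(t)$. Let $\cJ\subset\cG_0$ be compact with $|\cJ|>0$.
\begin{itemize}
\item[(a)] Both inequalities in \eqref{eq:limits} hold.
\item[(b)] If $\Lambda<\infty$, then $r_\infty<\infty$ and
\begin{equation}\label{eq:thread}
\limsup_{t\to\infty}\int_{\cJ}\Big(\frac h{r_*}+\frac{r_*^2}{2h^2}-\frac32\Big)\dz\le\frac{\Lambda-3\pi\gamma\ell r_\infty}{2\pi\gamma r_\infty}.
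\end{equation}
In particular, $\int_\cJ h\dz\sim e^{-t/3\lambda}$ and $\int_\cJ h^{-2}\dz\sim e^{2t/3\lambda}$ for large $t$.
\item[(c)] If $\Lambda=3\pi\gamma\ell r_\infty<\infty$, then
\begin{equation}\label{eq:rigid}
\frac h{r_*}\to1,\qquad\frac U{2\pi r_*}\to1,\qquad\frac\tau{2\pi\gamma r_*}\to1\qquad\text{in }L^1(\cJ).
\end{equation}
\end{itemize}
\end{theorem}

\begin{remark}
The second bound in \eqref{eq:limits} is the area of threads of total length $\ell$ and radius $r_\infty e^{-t/3\lambda}$, multiplied by $\gamma$. Suppose that the beads contribute a negligible part of $M$, so that $M\le(2\pi\gamma\ell+o(1))\bar h(t)$ with a thread radius $\bar h$. Then $\limsup e^{t/3\lambda}\bar h(t)\geq r_\infty$. We do not exclude that beads which relax more slowly than $e^{-t/3\lambda}$ drive a thread below this radius.

The limits \eqref{eq:rigid} say that a solution which attains the bound has uniform threads, with asymptotically optimal isoperimetric ratio and mean axial stress $2\gamma/r_*$. This is the state found in \cite{CEFLM,EHS}.
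\end{remark}

\begin{remark}
If $\Omega_0$ contains a cylinder of radius $h_0$ around the axis and $\bC_0=\Id$, then $r_*(t)\geq(Gh_0^4/2\gamma)^{1/3}e^{-t/3\lambda}$, which is \eqref{eq:EH}. The quantity $r_\infty$ also records any pre-stretch and any relaxation before the thread forms, see \eqref{eq:mono}.
\end{remark}

\begin{remark}
Condition \eqref{eq:vel} only serves to control the exchange of volume between beads. If $\varrho>0$ and it fails, then $\limsup e^{t/3\lambda}K=\infty$. Hence, with inertia, every solution converging to a string of beads satisfies
\[
\limsup_{t\to\infty}e^{t/3\lambda}\big(K+\gamma|P-P_\infty|\big)\geq2\pi\gamma\ell r_\infty>0 .
\]
\end{remark}

\begin{remark}
The condition $L>3R$ in Theorem \ref{thm:main} cannot be dropped. For $L\le3R$ the cylinder at rest with $\bC=\Id$ is a stationary solution with $Y=\gamma(2\pi r_0L-4\pi R^2)\le0$.
\end{remark}

\section{Estimating the solute}\label{sec:solute}
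\noindent In this section the momentum equation plays no role. We first relate $\mu$ to the elastic energy of a configuration and then follow it along a flow.

\begin{lemma}\label{lem:mu}
Let $(\Omega,\bC)$ be a configuration.
\begin{itemize}
\item[(a)] We have $\mu(\Omega,\bC)>0$. If $D\subset\R^2$ is a disc and $D\times\omega\subset\Omega$, then $\mu(\Omega,\Id)\geq|D|$, with equality for $\Omega=D\times\omega$.
\item[(b)] We have $\essinf h>0$ and
\begin{equation}\label{eq:tau}
\tau\geq2\pi\gamma\frac{r_*^3}{h^2}\qquad\text{a.e. in }\omega.
\end{equation}
\item[(c)] For every $\theta\in(0,1)$,
\begin{equation}\label{eq:Etau}
\cE\geq\int_\omega\Big(\frac{1-\theta}2\,\tau-\frac G2A\log\frac1\theta\Big)_+\dz .
\end{equation}
\end{itemize}
\end{lemma}
\begin{proof}
(a) Let $\Gamma\subset\Omega$ be a closed curve winding once around $\omega$. For small $\delta$, its translates by vectors in the ball $B_\delta$ lie in $\Omega$. An admissible field has line integral $1$ along each of them. Integration over $B_\delta$ gives $|B_\delta|\le\operatorname{length}(\Gamma)\int_\Omega|\bxi|\dx$. Since $\bC$ is uniformly positive definite, $\mu>0$. If $D\times\omega\subset\Omega$, then $\int_\Omega|\bxi|\dx\geq\int_{D\times\omega}\xi_3\dx=|D|$. For the cylinder, $\psi=0$ gives equality.

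(b) If $\chi\in C(\omega)$ is non-negative with integral $1$, then $\chi(z)\mathbf e_3$ is admissible. As $\chi$ is arbitrary,
\[
\int_{S(z)}\sqrt{C_{33}}\dx'\geq\mu\qquad\text{for a.e. }z.
\]
Since $\bC$ is bounded, $A$ is bounded away from zero. The Cauchy--Schwarz inequality gives $G\mu^2\le\pi h^2\tau$, which is \eqref{eq:tau}.

(c) The integrand of $\cE$ is the sum of the non-negative numbers $c-1-\log c$ over the eigenvalues $c$ of $\bC$. From $\log(\theta c)\le\theta c-1$ we get $c-1-\log c\geq(1-\theta)c-\log(1/\theta)$. We apply this to the largest eigenvalue, which is at least $C_{33}$, and integrate over each cross-section.
\end{proof}

The following monotonicity formula rests on the classical Lagrangian form of \eqref{eq:conf}.

\begin{proposition}\label{prop:mono}
For a classical solution set $\mu(t):=\mu(\Omega_t,\bC(t))$ and $m(t):=\mu(\Omega_t,\Id)$. Then
\begin{equation}\label{eq:mono}
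e^{t/\lambda}\mu(t)^2\geq e^{s/\lambda}\mu(s)^2+\frac1\lambda\int_s^te^{t'/\lambda}m(t')^2\dd t'\qquad\text{for }0\le s\le t<T.
\end{equation}
In particular, $e^{t/3\lambda}r_*(t)$ is positive and non-decreasing.
\end{proposition}
\begin{proof}
Let $\bF:=\nabla_\by\bX$, so that $\det\bF=1$ and $\partial_t\bF=(\nabla\bu\circ\bX)\bF$. The axial displacement $d(t,\by):=\int_0^tu_3(t',\bX(t',\by))\dd t'$ is a real-valued function on $\Omega_0$. If $\bxi=L^{-1}\mathbf e_3+\nabla\psi$ is admissible on $\Omega_t$, then
\[
\overline\bxi:=\bF^\top(\bxi\circ\bX)=L^{-1}\mathbf e_3+\nabla_\by\big(\psi\circ\bX+L^{-1}d\big).
\]
Thus $\bxi\mapsto\overline\bxi$ is a bijection onto the admissible fields on $\Omega_0$. With $\overline\bC:=\bF^{-1}(\bC\circ\bX)\bF^{-\top}$ it follows that
\begin{equation}\label{eq:pull}
\mu(t)=\inf_{\overline\bxi}\int_{\Omega_0}\sqrt{\overline\bxi\cdot\overline\bC(t)\overline\bxi}\dy,\qquad
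m(t)=\inf_{\overline\bxi}\int_{\Omega_0}|\bF^{-\top}(t)\overline\bxi|\dy .
\end{equation}
In particular, $m$ is upper semicontinuous and hence measurable. Equation \eqref{eq:conf} becomes $\lambda\partial_t\overline\bC=\bF^{-1}\bF^{-\top}-\overline\bC$. For a fixed admissible $\overline\bxi$ we obtain
\[
e^{t/\lambda}\,\overline\bxi\cdot\overline\bC(t)\overline\bxi=e^{s/\lambda}\,\overline\bxi\cdot\overline\bC(s)\overline\bxi+\frac1\lambda\int_s^te^{t'/\lambda}|\bF^{-\top}(t')\overline\bxi|^2\dd t'.
\]
We take the square root and integrate over $\Omega_0$. By Minkowski's integral inequality and \eqref{eq:pull}, the result is at least the square root of the right-hand side of \eqref{eq:mono}. It remains to take the infimum over $\overline\bxi$.
\end{proof}

\section{Estimating the free surface}\label{sec:surface}
\noindent In this section we deal with configurations only, and $R$, $r_0$ are defined by \eqref{eq:R}. Our first aim is the following inequality.

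\begin{theorem}\label{thm:static}
Let $L>3R$. There are $c_0\in(0,\frac13)$ and $c_1>0$, depending only on $L/R$ and on an upper bound for $GR/\gamma$, such that every configuration satisfies
\begin{equation}\label{eq:static}
\cF\geq\gamma\Big(4\pi R^2+3\pi(L-2R)r-c_1r^2\log\frac Rr\Big)\qquad\text{for }0<r\le\min\{r_*,c_0R\}.
\end{equation}
Moreover,
\begin{equation}\label{eq:neck}
P\geq4\pi R^2+\pi(L-3R)\essinf h .
\end{equation}
\end{theorem}

\subsection{Reduction to one dimension}
We need the following form of Schwarz symmetrisation.

\begin{lemma}\label{lem:schwarz}
For every configuration there are $h_\delta\in C^\infty(\omega)$ with $\pi\int_\omega h_\delta^2\dz=|\Omega|$ and $\essinf h\le h_\delta\le\esssup h$, such that $h_\delta\to h$ a.e. as $\delta\to0$ and
\[
\limsup_{\delta\to0}2\pi\int_\omega h_\delta\sqrt{1+h_\delta'^2}\dz\le P.
\]
\end{lemma}
\begin{proof}
Let $\alpha,\beta\in C^1(\omega)$ with $\alpha\geq0$ and $\alpha^2+\beta^2\le1$, and write $\bn=(\bn',n_3)$. The coarea formula on $\partial\Omega$, the divergence theorem and \eqref{eq:coarea} yield
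\[
P\geq\int_{\partial\Omega}\big(\alpha|\bn'|+\beta n_3\big)\dd\cH^2=\int_\omega(\alpha U+\beta'A)\dz\geq\int_\omega(2\pi\alpha h+\beta'A)\dz.
\]
Let $\eta_\delta\geq0$ be a standard even mollifier and $A_\delta:=A*\eta_\delta$. The pair $(\alpha*\eta_\delta,\beta*\eta_\delta)$ satisfies the same constraints, so $P\geq\int_\omega(2\pi\alpha\,(h*\eta_\delta)-\beta A_\delta')\dz$. Optimising over $\alpha$ and $\beta$ we find
\[
\int_\omega\sqrt{(2\pi\,h*\eta_\delta)^2+A_\delta'^2}\dz\le P.
\]
Set $h_\delta:=\sqrt{A_\delta/\pi}$. Then $2\pi h_\delta\sqrt{1+h_\delta'^2}=\sqrt{(2\pi h_\delta)^2+A_\delta'^2}$. Since both $h_\delta$ and $h*\eta_\delta$ tend to $h$ in $L^1(\omega)$, the claim follows.
\end{proof}

\subsection{The one-dimensional problem}
The assumption $L>3R$ means that $r_0<\frac23R$.

\begin{lemma}\label{lem:1d}
Let $L>3R$ and $0<\varepsilon\le r_0$. Let $f\in C^1(\omega)$ be positive with $\int_\omega f^2\dz=\frac43R^3$, and let $w\in C(\omega)$ be non-negative with $f+w\geq\varepsilon$. Set
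\[
\mathcal I:=\int_\omega\big(f\sqrt{1+f'^2}+w\big)\dz,\qquad a:=\max\{\varepsilon,\min f\}.
\]
Then
\begin{align}
\mathcal I&\geq2R^2+\tfrac12(L-3R)a,\label{eq:1da}\\
\mathcal I&\geq2R^2+(L-2R)a-a^2\Big(\frac L{r_0}+2+2\log\frac Ra\Big).\label{eq:1db}
\end{align}
\end{lemma}
\begin{proof}
Let $H:=\max f$ and $\sigma:=a+H$, and note that $a\le r_0\le H$. We argue in three steps.

\emph{Step 1: Calibration.} Define
\[
b(s):=\frac{s^2+aH}\sigma,\qquad k(s):=\frac{\sqrt{(s^2-a^2)(H^2-s^2)}}\sigma\quad\text{for }a\le s\le H,
\]
and $k(s):=0$ for $s<a$. On $[a,H]$ we have $b^2+k^2=s^2$. We claim that
\[
f\sqrt{1+f'^2}+w\geq b(f)+k(f)|f'|\qquad\text{in }\omega.
\]
Where $f\geq a$, this is the Cauchy--Schwarz inequality. If $f<a$ at some point, then $a=\varepsilon$, and at that point $f+w\geq a=b(a)\geq b(f)$. The periodic function $f$ crosses the interval $[a,H]$ at least twice. Integration therefore gives $\sigma(\mathcal I-2R^2)\geq\mathcal N$, where
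\[
\mathcal N:=\tfrac43R^3+aHL+2I-2R^2\sigma,\qquad I:=\int_a^H\sqrt{(s^2-a^2)(H^2-s^2)}\dd s.
\]

\emph{Step 2: Proof of \eqref{eq:1da}.} Put $d:=H-a$ and $q:=aH$, so that $\sigma^2=d^2+4q$. We first show that
\begin{equation}\label{eq:I1}
I\geq\tfrac13\sigma d^2 .
\end{equation}
We may assume $d>0$. The substitution $y=s-q/s$ maps $[a,H]$ onto $[-d,d]$, and
\[
(s^2-a^2)(H^2-s^2)=s^2(d^2-y^2),\qquad \frac{s^2}2=\frac{y^2+2q+y\sqrt{y^2+4q}}4.
\]
We integrate by parts, discard the odd terms and use $\sqrt{y^2+4q}\geq\sigma y/d$ on $[0,d]$. This gives
\[
I=\int_{-d}^d\frac{y}{\sqrt{d^2-y^2}}\,\frac{s^2}2\dd y=\frac12\int_0^d\frac{y^2\sqrt{y^2+4q}}{\sqrt{d^2-y^2}}\dd y\geq\frac\sigma{2d}\int_0^d\frac{y^3\dd y}{\sqrt{d^2-y^2}}=\frac{\sigma d^2}3 .
\]
By \eqref{eq:I1},
\[
\mathcal N-q(L-3R)\geq\tfrac43R^3-2R^2\sigma+\tfrac23\sigma^3+q\big(3R-\tfrac83\sigma\big).
\]
For fixed $\sigma$ the right-hand side is affine in $q\in[0,\sigma^2/4]$. Its values at the endpoints are $\frac23(\sigma-R)^2(\sigma+2R)$ and $\frac R{12}(3\sigma-4R)^2$, so it is non-negative. Since $q/\sigma\geq a/2$, we obtain \eqref{eq:1da}.

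\emph{Step 3: Proof of \eqref{eq:1db}.} From $\sqrt{s^2-a^2}\geq s-a^2/s$ and Bernoulli's inequality we infer
\[
2I\geq\tfrac23(H^2-a^2)^{3/2}-2a^2H\log\frac Ha\geq\tfrac23H^3-a^2H\Big(1+2\log\frac Ha\Big).
\]
Let $x:=H-R$. We have $\frac43R^3+\frac23H^3-2R^2H=\frac43Rx^2+\frac23Hx^2$ and $\log(H/a)\le x/R+\log(R/a)$. Hence
\begin{align*}
\mathcal N-\sigma(L-2R)a&\geq\Big(\frac43Rx^2+2aRx\Big)+H\Big(\frac23x^2-\frac{2a^2x}R\Big)\\
&\qquad-a^2(L-2R)-a^2H\Big(1+2\log\frac Ra\Big).
\end{align*}
The first bracket is at least $-\frac34Ra^2$. The second is at least $-\frac32a^4/R^2\geq-a^2$, because $a<\frac23R$. The right-hand side is thus at least $-a^2L-a^2H(2+2\log(R/a))$. We divide by $\sigma$ and use $\sigma\geq H\geq r_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:static}]
We apply \eqref{eq:1da} with $f=h_\delta$, $w=0$ and $\varepsilon=\essinf h$. Letting $\delta\to0$ gives \eqref{eq:neck}.

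For \eqref{eq:static} let $g\geq GR/\gamma$ and $\theta:=r/R$, and define
\[
W(s):=\Big((1-\theta)\frac{r^3}{2s^2}-\frac{g}{4R}s^2\log\frac Rr\Big)_+,\qquad s>0.
\]
Since $r\le r_*$, \eqref{eq:tau} and \eqref{eq:Etau} imply $\cE\geq2\pi\gamma\int_\omega W(h)\dz$. The minimum of $s+(1-\theta)r^3/(2s^2)$ over $s>0$ is $\frac32r(1-\theta)^{1/3}\geq\frac32r(1-\theta)$. Distinguishing the cases $s\le\frac32r$ and $s>\frac32r$, we obtain
\[
s+W(s)\geq\varepsilon:=\frac32r-\frac{r^2}R\Big(\frac32+g\log\frac Rr\Big)\qquad\text{for all }s>0.
\]
We choose $c_0<\frac13$ so small that $r\le\varepsilon\le\frac32r\le r_0$ whenever $r\le c_0R$.

Now we apply Lemma \ref{lem:1d} with $f=h_\delta$ and $w=W(h_\delta)$. Set $c_2:=2(L-2R)/(L-3R)$. If $a\geq c_2\varepsilon$ we use \eqref{eq:1da}, and if $\varepsilon\le a<c_2\varepsilon$ we use \eqref{eq:1db}. In both cases
\[
\mathcal I\geq2R^2+(L-2R)\varepsilon-c_2^2\varepsilon^2\Big(\frac L{r_0}+2+2\log\frac R\varepsilon\Big).
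\]
By Lemma \ref{lem:schwarz} and dominated convergence, $\limsup_{\delta\to0}2\pi\gamma\mathcal I\le\cF$. Inserting the value of $\varepsilon$ and using $\log(R/r)\geq1$ gives \eqref{eq:static}.
\end{proof}

\subsection{Strings of beads}
We now fix a string of beads as in Definition \ref{def:beads} and set $V_i:=\frac43\pi R_i^3$. Let $4\delta_0>0$ be smaller than the shortest gap. We choose $\chi_i\in C^1(\omega;[0,1])$ with $\sum_i\chi_i=1$ and $\chi_i=1$ on the closed $2\delta_0$-neighbourhood of $J_i$. For a configuration we define
\begin{equation}\label{eq:S}
v_i:=\int_\omega\chi_iA\dz,\qquad \cS:=P-\sum_i\Phi(v_i),\qquad\Phi(v):=(36\pi v^2)^{1/3}.
\end{equation}
Here $\Phi(v)$ is the area of a sphere enclosing the volume $v$. In the next two statements, $(\Omega_n,\bC_n)$ is a sequence of configurations such that
\begin{equation}\label{eq:seq}
A_n\to A_\infty\quad\text{in }L^1(\omega),\qquad\limsup_{n\to\infty}P_n\le P_\infty .
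\end{equation}
The modulus $G$ may depend on $n$, provided it remains bounded.

\begin{lemma}\label{lem:cut}
Suppose \eqref{eq:seq} and let $0<\delta\le\delta_0$. Then $\cS_n\to0$, and for large $n$
\begin{equation}\label{eq:cut}
\cS_n\geq(1-o(1))P_n(\cG_{2\delta}),\qquad\int_{\cG_{2\delta}}A_n\dz\le c\,\cS_n^{3/2}
\end{equation}
with an absolute constant $c$.
\end{lemma}
\begin{proof}
We cut the jet on both sides of each bead in such a way that the area of the cuts is paid for by the adjacent lateral surface.

Consider one of the $2N$ arcs whose points have distance $s\in(\delta,2\delta)$ from some $J_i$. We use $s$ as a coordinate on it and set $F(s):=\int_s^{2\delta}h_n\dd s'>0$. By \eqref{eq:seq}, $F(\delta)\to0$. If $h_n^2>F$ a.e. on the arc, then $(\sqrt F)'\le-\frac12$ and so $F(\delta)\geq\delta^2/4$. For large $n$ we thus have $h_n^2\le F$ on a set of positive measure. In this set we pick a point $s$ whose plane meets $\partial\Omega_n$ in an $\cH^2$-null set. By \eqref{eq:coarea},
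\[
A_n(s)\le\pi F(s)\le\tfrac12P_n\big((s,2\delta)\big).
\]

The $2N$ chosen points divide $\omega$ into arcs $J_i'\supset J_i$ and a remainder $O\supset\cG_{2\delta}$. With $Q:=P_n(O\setminus\cG_{2\delta})$, the total area of the cuts is at most $Q/2$. The part of $\Omega_n$ above each arc can be regarded as a subset of $\R^3$. For $v_i':=\int_{J_i'}A_n\dz$ the isoperimetric inequality gives $\sum_i\Phi(v_i')\le P_n-P_n(O)+Q/2$, that is,
\begin{equation}\label{eq:cut1}
P_n-\sum_i\Phi(v_i')\geq P_n(\cG_{2\delta})+\tfrac12Q\geq\tfrac12P_n(O).
\end{equation}
Since $v_i'\to V_i$, we conclude from \eqref{eq:seq} that $P_n\to P_\infty$ and $P_n(O)\to0$. As $v_i\to V_i$, also $\cS_n\to0$.

We apply the isoperimetric inequality once more, now above the components of $O$. Since $\Phi$ is subadditive, $\Phi(\int_OA_n\dz)\le\frac32P_n(O)$. Therefore
\begin{equation}\label{eq:cut2}
0\le v_i-v_i'\le\int_OA_n\dz\le c\,P_n(O)^{3/2}.
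\end{equation}
The function $\Phi$ is Lipschitz near each $V_i$, so replacing $v_i'$ by $v_i$ in \eqref{eq:cut1} costs $o(P_n(O))$. Hence
\[
\cS_n\geq(1-o(1))\big(P_n(\cG_{2\delta})+\tfrac12Q\big).
\]
This gives the first claim in \eqref{eq:cut}, and also $P_n(O)\le3\cS_n$ for large $n$. The second claim now follows from \eqref{eq:cut2}.
\end{proof}

\begin{proposition}\label{prop:thread}
Suppose \eqref{eq:seq}. Set $r_n:=r_*(\Omega_n,\bC_n)$ and $\Theta_n:=(\gamma\cS_n+\cE_n)/r_n$, and let $\cJ\subset\cG_0$ be compact. Then $\liminf\Theta_n\geq3\pi\gamma\ell$ and
\begin{equation}\label{eq:defect}
\limsup_{n\to\infty}\int_\cJ\Big(\frac{h_n}{r_n}+\frac{r_n^2}{2h_n^2}-\frac32\Big)\dz\le\frac{\limsup\Theta_n-3\pi\gamma\ell}{2\pi\gamma}.
\end{equation}
If $\Theta_n\to3\pi\gamma\ell$, then $h_n/r_n$, $U_n/(2\pi r_n)$ and $\tau_n/(2\pi\gamma r_n)$ tend to $1$ in $L^1(\cJ)$.
\end{proposition}
\begin{proof}
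Let $\delta\le\delta_0$ be so small that $\cJ\subset\cG_{2\delta}$. For fixed $\theta\in(0,1)$, \eqref{eq:Etau} and \eqref{eq:cut} give
\[
\cE_n\geq\frac{1-\theta}2\int_{\cG_{2\delta}}\tau_n\dz-o(\cS_n),\qquad\cS_n\geq(1-o(1))\int_{\cG_{2\delta}}U_n\dz .
\]
Since $\theta$ is arbitrary, it follows that
\begin{equation}\label{eq:Theta}
\Theta_n\geq(1-o(1))\,2\pi\gamma\int_{\cG_{2\delta}}\Big(\frac32+D_n\Big)\dz,\qquad D_n:=\frac{U_n}{2\pi r_n}+\frac{\tau_n}{4\pi\gamma r_n}-\frac32 .
\end{equation}
With $x_n:=h_n/r_n$ we decompose
\[
D_n=\frac{U_n-2\pi h_n}{2\pi r_n}+\Big(\frac{\tau_n}{4\pi\gamma r_n}-\frac1{2x_n^2}\Big)+\phi(x_n),
\]
where
\[
\phi(x):=x+\frac1{2x^2}-\frac32=\frac{(x-1)^2(2x+1)}{2x^2}.
\]
All three terms are non-negative by \eqref{eq:coarea} and \eqref{eq:tau}. We let first $n\to\infty$ and then $\delta\to0$ in \eqref{eq:Theta}. This gives $\liminf\Theta_n\geq3\pi\gamma\ell$, as well as \eqref{eq:defect} with $D_n$ as the integrand, and hence \eqref{eq:defect} itself.

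If $\Theta_n\to3\pi\gamma\ell$, each of the three terms tends to zero in $L^1(\cJ)$. For every $\eta>0$ we have $|x-1|+|x^{-2}-1|\le\eta+c(\eta)\phi(x)$. Thus $x_n$ and $x_n^{-2}$ tend to $1$ in $L^1(\cJ)$, and the limits for $U_n$ and $\tau_n$ follow.
\end{proof}

\section{The coupled system}\label{sec:coupled}
\noindent In this section we prove Theorems \ref{thm:main} and \ref{thm:beads}. The momentum equation enters only through the free energy inequality, which is well known for fixed domains, see \cite{HL}.

\begin{lemma}\label{lem:energy}
Every classical solution satisfies $E'\le-\cE/\lambda$. Consequently, if $P_\infty$ is any constant, $Y:=E-\gamma P_\infty$ and $M:=K+\gamma(P-P_\infty)$, then
\begin{equation}\label{eq:duhamel}
Y(t)\le e^{-t/\lambda}Y(0)+\frac1\lambda\int_0^te^{-(t-s)/\lambda}M(s)\dd s .
\end{equation}
If $T=\infty$, the first inequality in \eqref{eq:limits} implies the second.
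\end{lemma}
\begin{proof}
We test \eqref{eq:mom} with $\bu$ and use \eqref{eq:bc} together with $P'=\int_{\partial\Omega_t}\kappa\,\bu\cdot\bn\dd\cH^2$. This yields
\[
K'+\gamma P'=-2\nu\int_{\Omega_t}|\mathbb D\bu|^2\dx-G\int_{\Omega_t}\bC:\nabla\bu\dx.
\]
Testing \eqref{eq:conf} with $\frac G2(\Id-\bC^{-1})$ gives
\[
\cE'=G\int_{\Omega_t}\bC:\nabla\bu\dx-\frac G{2\lambda}\int_{\Omega_t}\big(\tr\bC+\tr\bC^{-1}-6\big)\dx.
\]
We add the two identities. Since $c+c^{-1}-2\geq c-1-\log c$ for $c>0$, we get $E'\le-\cE/\lambda$. This reads $\lambda Y'+Y\le M$, and \eqref{eq:duhamel} follows.

Suppose that $T=\infty$ and that $M(t)\le\Lambda'e^{-t/3\lambda}$ for large $t$, where $0<\Lambda'<\infty$. Then \eqref{eq:duhamel} gives $\limsup e^{t/3\lambda}Y(t)\le\frac32\Lambda'$. The first inequality in \eqref{eq:limits} thus forces $\Lambda'\geq2\pi\gamma\ell r_\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
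The two inequalities in \eqref{eq:main} are \eqref{eq:duhamel} and Theorem \ref{thm:static}. The stated choice of $r$ is allowed by Proposition \ref{prop:mono}.

Let $T=\infty$ and $0<r'<r_\infty$. For large $t$ we may take $r=r'e^{-t/3\lambda}$ in \eqref{eq:main}, which gives $\liminf e^{t/3\lambda}Y\geq3\pi\gamma\ell r'$. We let $r'\to r_\infty$ and apply Lemma \ref{lem:energy}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:beads}]
Since $\gamma P\le E$, condition \eqref{eq:seq} holds along every sequence $t_n\to\infty$. Hence Lemma \ref{lem:cut} and Proposition \ref{prop:thread} apply as $t\to\infty$. With the notation \eqref{eq:S} we set
\[
Z:=K+\cE+\gamma\cS=E-\gamma\sum_i\Phi(v_i).
\]
We claim that
\begin{equation}\label{eq:ZY}
|Z-Y|\le\eta Y+o(r_*)\qquad\text{as }t\to\infty,\text{ for every }\eta>0 .
\end{equation}
If $N=1$, then $v_1=V_1$ and $Z=Y$. Let $N\geq2$. The derivative $\chi_i'$ vanishes outside $\cG_{2\delta_0}$. By the transport theorem and \eqref{eq:cut}, for large $t$,
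\[
|v_i'(t)|=\Big|\int_{\Omega_t}\chi_i'(z)u_3\dx\Big|\lesssim\cS^{3/4}\|\bu\|_{L^2(\Omega_t)}\lesssim Z^{3/4}\|\bu\|_{L^2(\Omega_t)},
\]
where the prime on $v_i$ now denotes the time derivative. Put
\[
Z^*(t):=\sup_{s\geq t}Z(s)<\infty,\qquad V(t):=\int_t^\infty\|\bu(s)\|_{L^2(\Omega_s)}\dd s .
\]
Since $v_i(t)\to V_i$ and $\Phi$ is Lipschitz near $V_i$, we obtain
\begin{equation}\label{eq:exch}
|Z(t)-Y(t)|\lesssim\sum_i|v_i(t)-V_i|\lesssim Z^*(t)^{3/4}V(t).
\end{equation}
The functions $Y$, $Z^*$ and $V$ are non-negative and non-increasing. Hence $Z^*\le Y+c(Z^*)^{3/4}V$, and Young's inequality gives $Z^*\le2Y+cV^4$. Returning to \eqref{eq:exch} we find $|Z-Y|\le\eta Y+c(\eta)V^4$. By \eqref{eq:vel} and Proposition \ref{prop:mono} we have $V^4=o(e^{-t/3\lambda})=o(r_*)$. This proves \eqref{eq:ZY}.

By \eqref{eq:ZY}, the ratios $Z/r_*$ and $Y/r_*$ have the same lower limit and the same upper limit. Since $Z\geq\gamma\cS+\cE$, Proposition \ref{prop:thread} yields $\liminf Y/r_*\geq3\pi\gamma\ell$. In view of \eqref{eq:rinf} and Lemma \ref{lem:energy}, this proves (a).

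If $\Lambda<\infty$, then $r_\infty<\infty$ by (a), and
\[
\limsup_{t\to\infty}\frac{\gamma\cS+\cE}{r_*}\le\limsup_{t\to\infty}\frac Y{r_*}=\frac\Lambda{r_\infty}.
\]
Proposition \ref{prop:thread} now gives \eqref{eq:thread} and (c). The upper bounds for $\int_\cJ h\dz$ and $\int_\cJ h^{-2}\dz$ follow from \eqref{eq:thread}. The lower bounds follow from these and H\"older's inequality $|\cJ|^3\le(\int_\cJ h\dz)^2\int_\cJ h^{-2}\dz$.
\end{proof}

\section{The purely elastic model}
\subsection{Construction of a bead on a string}
In this section we show that \eqref{eq:static} is attained to first order in $r$. We fix $r_0$ and $L>\frac92r_0$, define $R$ by \eqref{eq:R} and let $\Omega_0:=\{|\by'|<r_0\}\times\omega$. Constants may depend on $r_0$ and $L$.

A \emph{deformation} is a $C^2$-embedding $\bX:\overline{\Omega_0}\to\R^2\times\omega$ such that $\det\nabla\bX=1$ and $X_3-y_3$ lifts to a real-valued function on $\overline{\Omega_0}$.

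\begin{lemma}\label{lem:constr}
For every small $r>0$ there is a deformation $\bX$ with $|\partial_1\bX|+|\partial_2\bX|\lesssim1$ and
\begin{align}
\cH^2\big(\partial\bX(\Omega_0)\big)&\le4\pi R^2+2\pi(L-2R)r+cr^{3/2},\label{eq:c1}\\
\frac{r^3}{\pi r_0^4}\int_{\Omega_0}|\partial_3\bX|^2\dy&\le(L-2R)r+cr^{3/2}.\label{eq:c2}
\end{align}
\end{lemma}
\begin{proof}
We join a sphere to a cylinder of radius $r$ by two short cones. Let $\rho:=R^{1/4}r^{3/4}$. For $R'$ close to $R$ set $z':=\sqrt{R'^2-\rho^2}$ and $z'':=z'+\rho-r<L/2$. Define an even $L$-periodic function by
\[
f(z):=\begin{cases}\sqrt{R'^2-z^2},&0\le z\le z',\\ \rho-(z-z'),&z'\le z\le z'',\\ r,&z''\le z\le L/2.\end{cases}
\]
The integral $\int_\omega f^2\dz=\frac43R'^3+O(r^2)$ depends continuously on $R'$. We can therefore choose $R'=R+O(r^2)$ such that it equals $r_0^2L$.

The spherical part has area at most $4\pi R'^2$, the cones have area $O(\rho^2)$, and the thread has length $L-2R+O(\rho)$. Hence $2\pi\int_\omega f\sqrt{1+f'^2}\dz$ is bounded by the right-hand side of \eqref{eq:c1}.

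Next we estimate $\int_\omega(1+\frac12f'^2)f^{-2}\dz$. The thread contributes $(L-2R+O(\rho))r^{-2}$ and the cones contribute $O(r^{-1})$. On the sphere we have $1+f'^2=R'^2/f^2$, so its contribution is at most
\[
2\int_0^{z'}\frac{R'^2\dz}{(R'^2-z^2)^2}\le\frac2{R'-z'}\le\frac{4R'}{\rho^2}.
\]
Altogether,
\begin{equation}\label{eq:c3}
r^3\int_\omega\frac{1+\frac12f'^2}{f^2}\dz\le(L-2R)r+cr^{3/2}.
\end{equation}
Mollifying $f^2$ preserves the volume, and the resulting profiles converge to $f$ uniformly and in $W^{1,2}(\omega)$. After enlarging $c$ we may thus assume that $f$ is smooth.

Let $\zeta$ be the inverse of $z\mapsto r_0^{-2}\int_0^zf^2\dd s$. Then $\zeta(y_3+L)=\zeta(y_3)+L$ and $\zeta'=r_0^2/f(\zeta)^2$. The map
\[
\bX(\by',y_3):=\big(r_0^{-1}f(\zeta(y_3))\,\by',\ \zeta(y_3)\big)
\]
is a deformation onto $\{|\bx'|\le f(z)\}$, which gives \eqref{eq:c1}. Its first two partial derivatives are bounded by $\max f/r_0$. Finally, $|\partial_3\bX|^2=\zeta'^2(1+f'(\zeta)^2|\by'|^2/r_0^2)$, and therefore
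\[
\int_{\Omega_0}|\partial_3\bX|^2\dy=\pi r_0^4\int_\omega\frac{1+\frac12f'^2}{f^2}\dz.
\]
Now \eqref{eq:c2} follows from \eqref{eq:c3}.
\end{proof}

\begin{remark}[Optimality of Theorem \ref{thm:static}]
Fix $G$ and $\gamma$, and let $\bX$ be as in Lemma \ref{lem:constr}. On $\Omega:=\bX(\Omega_0)$ we set
\[
\mathbf b:=\partial_3\bX\circ\bX^{-1},\qquad\bC:=\Id+\beta\,\mathbf b\otimes\mathbf b,\qquad\beta:=\frac{2\gamma r^3}{Gr_0^4}.
\]
By the change of variables in the proof of Proposition \ref{prop:mono}, $\int_\Omega\mathbf b\cdot\bxi\dx=\pi r_0^2$ for every admissible $\bxi$. Hence $\mu\geq\sqrt\beta\,\pi r_0^2$, that is, $r_*\geq r$. Moreover $\cE\le\frac12G\beta\int_\Omega|\mathbf b|^2\dx$. By \eqref{eq:c1} and \eqref{eq:c2},
\[
\cF\le\gamma\big(4\pi R^2+3\pi(L-2R)r+cr^{3/2}\big).
\]
The coefficient $3\pi(L-2R)$ in \eqref{eq:static} therefore cannot be increased.
\end{remark}

\subsection{The limit of small modulus}
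For $\lambda=\infty$ and $\bC_0=\Id$, the conformation tensor is $\bC=(\nabla\bX\nabla\bX^\top)\circ\bX^{-1}$. The potential energy becomes that of an incompressible neo-Hookean cylinder with surface tension,
\[
\cF_G(\bX):=\gamma\,\cH^2\big(\partial\bX(\Omega_0)\big)+\frac G2\int_{\Omega_0}\big(|\nabla\bX|^2-3\big)\dy .
\]
The following theorem proves the thread radius predicted in \cite{ZD,EHS} for states of almost minimal energy.

\begin{theorem}\label{thm:elastic}
Fix $\gamma$, $r_0$ and $L>\frac92r_0$, and set $r_G:=(Gr_0^4/2\gamma)^{1/3}$. As $G\to0$, the infimum over all deformations satisfies
\begin{equation}\label{eq:min}
\inf\cF_G=\gamma\big(4\pi R^2+3\pi(L-2R)r_G\big)+O(r_G^{3/2}).
\end{equation}
Let $\bX_G$ be deformations with $\cF_G(\bX_G)\le\inf\cF_G+o(r_G)$. After suitable translations along the axis, the cross-sections of $\bX_G(\Omega_0)$ satisfy $A_G\to\pi(R^2-z^2)_+$ in $L^1(\omega)$ and
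\[
\frac{h_G}{r_G}\to1,\qquad\frac{U_G}{2\pi r_G}\to1,\qquad\frac{\tau_G}{2\pi\gamma r_G}\to1\qquad\text{in }L^1_{\mathrm{loc}}\big(\omega\setminus[-R,R]\big).
\]
\end{theorem}
\begin{proof}
A deformation defines a configuration $(\bX(\Omega_0),\bC)$ with $\det\bC=1$ and $\cF=\cF_G(\bX)$. As in \eqref{eq:pull}, its least cross-section is $\mu(\Omega_0,\Id)=\pi r_0^2$, so $r_*=r_G$. The lower bound in \eqref{eq:min} follows from Theorem \ref{thm:static}, whose constants are uniform as $G\to0$. For the upper bound we use Lemma \ref{lem:constr} with $r=r_G$. Here $G/2=\gamma r_G^3/r_0^4$, and the derivatives $\partial_1\bX$, $\partial_2\bX$ contribute $O(G)=O(r_G^3)$.

For the deformations $\bX_G$ we have $P_G\to4\pi R^2$ by \eqref{eq:min} and \eqref{eq:neck}. Using \eqref{eq:neck} again, $\essinf h_G\to0$. We cut $\bX_G(\Omega_0)$ along a cross-section whose area tends to zero and unfold it. This gives sets $F_G\subset\R^3$ of volume $\frac43\pi R^3$ whose perimeters tend to $4\pi R^2$.

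By the quantitative isoperimetric inequality \cite{FMP}, every set $F\subset\R^3$ of this volume and of finite perimeter satisfies
\[
|F\triangle B|^2\le cR^4\big(\operatorname{Per}(F)-4\pi R^2\big)
\]
for some ball $B$ of radius $R$. Since $2R<L$, this ball embeds into $\R^2\times\omega$. After a translation we obtain $A_G\to\pi(R^2-z^2)_+$ in $L^1(\omega)$.

Thus \eqref{eq:seq} holds with $N=1$ along every sequence $G\to0$. In this case $\gamma\cS+\cE=\cF_G(\bX_G)-4\pi\gamma R^2$, and by \eqref{eq:min} its quotient by $r_G$ tends to $3\pi\gamma(L-2R)$. The remaining limits follow from Proposition \ref{prop:thread}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BER} A.~V. Bazilevskii, V.~M. Entov, A.~N. Rozhkov, \emph{Liquid filament microrheometer and some of its applications}, in: Third European Rheology Conference, Elsevier, 1990, 41--43.

\bibitem{Bhat} P.~P. Bhat, S. Appathurai, M.~T. Harris, M. Pasquali, G.~H. McKinley, O.~A. Basaran, \emph{Formation of beads-on-a-string structures during break-up of viscoelastic filaments}, Nature Phys. \textbf{6} (2010), 625--631.

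\bibitem{CEFLM} C. Clasen, J. Eggers, M.~A. Fontelos, J. Li, G.~H. McKinley, \emph{The beads-on-string structure of viscoelastic threads}, J. Fluid Mech. \textbf{556} (2006), 283--308.

\bibitem{DMS} E. Di Iorio, P. Marcati, S. Spirito, \emph{Splash singularity for a free-boundary incompressible viscoelastic fluid model}, arXiv:1806.11089.

\bibitem{EHS} J. Eggers, M.~A. Herrada, J.~H. Snoeijer, \emph{Self-similar breakup of polymeric threads as described by the Oldroyd-B model}, J. Fluid Mech. \textbf{887} (2020), A19.

\bibitem{EH} V.~M. Entov, E.~J. Hinch, \emph{Effect of a spectrum of relaxation times on the capillary thinning of a filament of elastic liquid}, J. Non-Newtonian Fluid Mech. \textbf{72} (1997), 31--53.

\bibitem{FMP} N. Fusco, F. Maggi, A. Pratelli, \emph{The sharp quantitative isoperimetric inequality}, Ann. of Math. \textbf{168} (2008), 941--980.

\bibitem{Gai} A. Gaillard, M.~A. Herrada, A. Deblais, C. van Poelgeest, L. Laruelle, J. Eggers, D. Bonn, \emph{When does the elastic regime begin in viscoelastic pinch-off?}, arXiv:2406.02303.

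\bibitem{HL} D. Hu, T. Leli\`evre, \emph{New entropy estimates for the Oldroyd-B model and related models}, Commun. Math. Sci. \textbf{5} (2007), 909--916.

\bibitem{KO} R.~V. Kohn, F. Otto, \emph{Upper bounds on coarsening rates}, Comm. Math. Phys. \textbf{229} (2002), 375--395.

\bibitem{LeM} H. Le Meur, \emph{Well-posedness of the equations of a viscoelastic fluid with a free boundary}, arXiv:0911.2756.

\bibitem{LA} C. Lestringant, B. Audoly, \emph{A one-dimensional model for elasto-capillary necking}, arXiv:2006.05214.

\bibitem{Mag} F. Maggi, \emph{Sets of Finite Perimeter and Geometric Variational Problems}, Cambridge University Press, 2012.

\bibitem{Mora} S. Mora, T. Phou, J.-M. Fromental, L.~M. Pismen, Y. Pomeau, \emph{Capillarity driven instability of a soft solid}, Phys. Rev. Lett. \textbf{105} (2010), 214301.

\bibitem{Pan} A. Pandey, M. Kansal, M.~A. Herrada, J. Eggers, J.~H. Snoeijer, \emph{Elastic Rayleigh--Plateau instability: dynamical selection of nonlinear states}, arXiv:2012.08092.

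\bibitem{PR} R.~H.~L. Pedrosa, M. Ritor\'e, \emph{Isoperimetric domains in the Riemannian product of a circle with a simply connected space form and applications to free boundary problems}, Indiana Univ. Math. J. \textbf{48} (1999), 1357--1394.

\bibitem{Ren94} M. Renardy, \emph{Some comments on the surface-tension driven break-up (or the lack of it) of viscoelastic jets}, J. Non-Newtonian Fluid Mech. \textbf{51} (1994), 97--107.

\bibitem{Ren95} M. Renardy, \emph{A numerical study of the asymptotic evolution and breakup of Newtonian and viscoelastic jets}, J. Non-Newtonian Fluid Mech. \textbf{59} (1995), 267--282.

\bibitem{SHK} M. \v{S}mejkal, M. Hor\'ak, M. Kru\v{z}\'{\i}k, \emph{Finite-strain second-gradient elasticity with an energetic surface: existence of minimizers, incremental theory and elastocapillary beading}, arXiv:2611.09587.

\bibitem{Str} G. Strang, \emph{Maximal flow through a domain}, Math. Programming \textbf{26} (1983), 123--143.

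\bibitem{Tur} E. Turkoz, J.~M. Lopez-Herrera, J. Eggers, C.~B. Arnold, L. Deike, \emph{Axisymmetric simulation of viscoelastic filament thinning with the Oldroyd-B model}, J. Fluid Mech. \textbf{851} (2018), R2.

\bibitem{XB} C. Xuan, J. Biggins, \emph{The Plateau--Rayleigh instability in solids is a simple phase separation}, arXiv:1701.03832.

\bibitem{ZD} J. Zhou, M. Doi, \emph{Dynamics of viscoelastic filaments based on Onsager principle}, Phys. Rev. Fluids \textbf{3} (2018), 084004.

\end{thebibliography}

\end{document}
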